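\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\EXP{{\bf E}}
\def\PROB{{\bf P}}
\def\I{{\cal I}}
\def\T{{\cal T}}
\def\G{{\cal G}}
\def\Law{{\cal L}}
\def\Z{{\mathbb Z}}
\def\proof{\medskip\par\noindent{\bf Proof.}\ \ }
\def\qed{\hfill$\Box$\par\smallskip}

\begin{document}

\title{A necessary and sufficient condition for\\
universal prediction of ergodic time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary and ergodic binary sequence of unknown distribution can be
predicted asymptotically optimally outside a set of times of density zero,
but not at all large times. We determine exactly in which senses the
exceptional set can be made small. For any Borel ideal of sets of times,
universal prediction modulo the ideal is possible if and only if the ideal
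almost surely contains $\{n: Z_n\ge n\}$ for every stationary sequence
$\{Z_n\}$. For weighted averages of the loss, this condition is equivalent
to a maximal inequality on the integers. Thus universal prediction is
possible along the primes and the squares, and impossible along the powers
of two and on moving windows of sublinear length. A localized inequality
decides Cover's forward estimation problem for all subsequence averages and
all moving windows. Real-valued processes and side information are
treated as well.
\end{abstract}

\section{Introduction}

This paper concerns the times at which a sequential predictor is forced to
do badly. Let $\{Y_n\}_{-\infty}^{\infty}$ be a stationary and ergodic
binary process whose distribution is unknown. At time $n\ge1$ the string
$Y_1^{n-1}=(Y_1,\ldots,Y_{n-1})$ has been observed. A {\em forecast} is a
sequence of measurable functions $f_n=f_n(Y_1^{n-1},U)$ with values in
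$[0,1]$, where $U$ is a randomizing variable independent of the process.
A {\em strategy} $g=\{g_n\}$ is a forecast with values in $\{0,1\}$, and
$\{n\ge1:g_n\ne Y_n\}$ is its {\em set of mistakes}.

Put $p_n=\PROB\{Y_n=1|Y_{-\infty}^{n-1}\}$. The Bayes predictor
$g_n^*=I_{\{p_n\ge1/2\}}$ errs with probability
$L^*=\EXP\min(p_0,1-p_0)$. Given the past and $U$, the error probability of
$g_n$ exceeds that of $g_n^*$ by
\[
 r_n(g)=|2p_n-1|\,I_{\{g_n\ne g_n^*\}} .
\]
The plug-in strategy $g_n=I_{\{f_n\ge1/2\}}$ of a forecast $f$ satisfies
$r_n(g)\le2|f_n-p_n|$. We call the process {\em deterministic} if $L^*=0$,
or equivalently, if its entropy rate is zero. In that case $r_n(g)$ is just
the indicator of a mistake.

Cover \cite{Cov75} asked whether the conditional probability of the next bit
can be learned almost surely for all ergodic processes. When the data grow
backward in time, it can.

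\begin{theorem}[Ornstein \cite{Orn78}]\label{orn}
There are functions $F_m:\{0,1\}^m\to[0,1]$ such that
$F_m(Y_{-m}^{-1})\to p_0$ almost surely for every stationary and ergodic
binary process.
\end{theorem}

For any such functions we call $f_n=F_{n-1}(Y_1^{n-1})$ an {\em Ornstein
forecast}. When the data grow forward the answer is negative. Bailey
\cite{Bai76} and Ryabko \cite{Rya88} showed that no forecast has
$f_n-\PROB\{Y_n=1|Y_1^{n-1}\}\to0$ almost surely for all ergodic processes;
see also Gy\"orfi, Morvai, and Yakowitz \cite{GyMoYa98}. Bailey also noticed
that the errors of an Ornstein forecast do tend to zero in Ces\`aro mean.
Ces\`aro convergence has since been the standard notion of universality. It
underlies Algoet's theory of sequential decisions \cite{Alg94}, and
Gy\"orfi, Lugosi, and Morvai \cite{GyLuMo99} showed that it is achieved by a
simple mixture of Markov experts. Stronger conclusions have been obtained by
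restricting the class of processes \cite{MoWe05} or by letting the predictor
choose when to predict \cite{Mor03}.

In short, the set of times at which a universal predictor is far from
optimal can be given density zero, and cannot be made finite. This leaves
much undecided. A set of density zero may contain every prime, and it may
contain infinitely many intervals of the form $(n-n/\log n,\,n]$. Can
optimality be guaranteed along the primes? Can it be guaranteed on the most
recent stretch of the data? The next definition covers all such questions.

\begin{definition}
An {\em ideal} is a family $\I$ of sets of positive integers which contains
the finite sets, is closed under subsets and finite unions, and is a Borel
subset of $\{0,1\}^{\mathbb N}$. We write $x_n\to_\I0$ if
$\{n:|x_n|>\epsilon\}\in\I$ for every $\epsilon>0$. A strategy $g$ is
{\em $\I$-universal} if $r_n(g)\to_\I0$ almost surely for all stationary and
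ergodic binary processes.
\end{definition}

The finite sets give ordinary convergence, and the sets of density zero give
the universality of \cite{GyLuMo99}. Our aim is to find all ideals for which
an $\I$-universal strategy exists. This is done in Section \ref{main}. In
Section \ref{avg} we show that for weighted averages universal prediction is
equivalent to a maximal inequality of pointwise ergodic theory. Section
\ref{cover} treats Cover's original target, the conditional probability
given the observed past, for which the criterion is different. Section
\ref{ex} answers the two questions above: yes for the primes, and no for
windows of sublinear length. Sections \ref{real} and \ref{side} deal with
real-valued processes and side information.

Except in Section \ref{cover}, the positive statements are short adaptations
of Bailey's argument. The main contribution is the converses. They show that
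wherever this argument breaks down, every method of prediction fails.

\section{The attainable modes of convergence}
\label{main}

The criterion makes no reference to prediction.

\begin{definition}
An ideal $\I$ is {\em admissible} if, for every stationary sequence
$\{Z_n\}_{-\infty}^\infty$ of positive integer valued random variables,
\[
 \{n\ge1:Z_n\ge n\}\in\I\quad\mbox{almost surely.}
\]
\end{definition}

\begin{theorem}\label{char}
For any ideal $\I$ the following are equivalent.
\begin{itemize}
\item[(a)] $\I$ is admissible.
\item[(b)] Every Ornstein forecast satisfies $f_n-p_n\to_\I0$ almost surely,
for all stationary and ergodic binary processes.
\item[(c)] An $\I$-universal strategy exists.
\item[(d)] There is a strategy whose set of mistakes belongs to $\I$ almost
surely, for all deterministic stationary and ergodic binary processes.
\end{itemize}
\end{theorem}

In particular, one strategy is universal in all the senses in which any
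strategy can be.

All our binary counterexamples are random versions of the Toeplitz
construction of Jacobs and Keane \cite{JaKe69}. (The adding machine on which
it rests was used for a different counterexample in prediction by Morvai and
Weiss \cite{MoWe11}.) Let $q_1<q_2<\cdots$ be positive integers, each
dividing the next. Let $\alpha=(\alpha_1,\alpha_2,\ldots)$, where $\alpha_j$
is uniform on $\{0,\ldots,q_j-1\}$ and $\alpha_{j+1}\equiv\alpha_j$ modulo
$q_j$, and put
\[
 a_j(n)=(\alpha_j+n)\bmod q_j .
\]
The {\em adding machine} $\alpha\mapsto\alpha+1$ is ergodic and has zero
entropy. Suppose that we are given {\em marks} $\xi_n^j\in\{0,1\}$, for
$n\in\Z$ and $j\ge1$, with $\sum_j\PROB\{\xi_n^j=1\}<\infty$ for each $n$.
Let $\theta_j(a)$, $0\le a<q_j$, be independent fair bits, independent of
everything else. Let $\lambda(n)$ be the largest $j$ with $\xi_n^j=1$, and
define
\begin{equation}\label{toep}
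 Y_n=\theta_{\lambda(n)}\bigl(a_{\lambda(n)}(n)\bigr),
\end{equation}
with $Y_n=0$ if there is no largest such $j$. Call a time $n\ge1$
{\em fresh} if $\xi_n^j=1$ for some $j$ with $q_j\ge n$.

\begin{lemma}\label{fresh}
Let $\G$ be generated by $\alpha$, the marks, and $U$. Conditionally on
$\G$, at each fresh time $n$ the bit $Y_n$ is fair and independent of
$Y_1^{n-1}$.
\end{lemma}

\proof
The bit $\theta_{\lambda(n)}(a_{\lambda(n)}(n))$ is used only at times
congruent to $n$ modulo $q_{\lambda(n)}$. Since $q_{\lambda(n)}\ge n$, none
of these lies in $[1,n)$. \qed

\begin{lemma}\label{coin}
Let $\Lambda$ and $D$ be random sets of positive integers, where $\Lambda$
is measurable with respect to a $\sigma$-field $\G$. Suppose that, given
$\G$, the variables $I_{\{n\in D\}}$, $n\in\Lambda$, are independent fair
bits. If $D\in\I$ almost surely, then $\Lambda\in\I$ almost surely.
\end{lemma}

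\proof
The sets $\Lambda\cap D$ and $\Lambda\setminus D$ have the same distribution.
The first belongs to $\I$ almost surely. Hence so do the second and their
union. \qed

\medskip\noindent{\bf Proof of Theorem \ref{char}.}
Assume (a), fix $\epsilon>0$, and let
\[
 Z_n=1+\max\{m\ge0:|F_m(Y_{n-m}^{n-1})-p_n|>\epsilon\},
 \qquad \max\emptyset=0 .
\]
This sequence is stationary, and it is finite by Theorem \ref{orn}. If
$|f_n-p_n|>\epsilon$, then $Z_n\ge n$. This proves (b). The plug-in strategy
shows that (b) implies (c), and (d) is a special case of (c).

Now let $g$ be as in (d). Almost all ergodic components of a deterministic
stationary process are deterministic, so the set of mistakes of $g$ lies in
$\I$ almost surely for every deterministic stationary process, ergodic or
not. Let $\{Z_n\}$ be stationary. We build a deterministic process whose
fresh times imitate $\{n:Z_n\ge n\}$. The difficulty is that $\{Z_n\}$ may
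have positive entropy, while $\I$ may be sensitive to the dependence between
remote parts of this set. We keep the dependence carried by the tail
$\sigma$-field, and show that the rest can be discarded.

\medskip\noindent{\em Step 1: the tail has zero entropy.}
Choose integers $b_1<b_2<\cdots$ with $\PROB\{Z_0>b_k\}\le2^{-k}$, and round
each $Z_n$ up to the nearest $b_k$. This only enlarges $\{n:Z_n\ge n\}$, so
we may assume that $Z_0$ has finite entropy. Realize $\{Z_n\}$ as the
coordinates of a random sequence $\omega$, let $T$ be the left shift, and let
\[
 \T=\bigcap_n\sigma(Z_n,Z_{n+1},\ldots).
\]
This $\sigma$-field is invariant under $T$ and $T^{-1}$. By Lemma
\ref{pinsker} in the Appendix, $T$ has zero entropy on $\T$.

\medskip\noindent{\em Step 2: decoupling.}
For integers $1\le N_1<N_2<\cdots$ put
\[
 \Lambda_j=\{n:N_j\le n<N_{j+1},\ Z_n\ge N_j\}.
\]
Apart from finitely many points, $\{n:Z_n\ge n\}$ is contained in
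$\bigcup_j\Lambda_j$. Write $\Law$ for distribution and $\|\cdot\|$ for total
variation distance. Once $N_j$ and $N_{j+1}$ are fixed, $\Lambda_j$ is a
random variable with finitely many values. By reverse martingale
convergence, the $N_j$ can therefore be chosen recursively so that
$\PROB\{Z_0\ge N_j\}\le2^{-j}$ and
\begin{equation}\label{dec}
 \EXP\bigl\|\Law(\Lambda_j|Z_{N_{j+2}}^\infty)-\Law(\Lambda_j|\T)\bigr\|
 \le2^{-j}.
\end{equation}
Let $\Lambda_1',\Lambda_2',\ldots$ be random sets which, given $\T$, are
independent of each other and of $\{Z_n\}$, with
$\Law(\Lambda_j'|\T)=\Law(\Lambda_j|\T)$. We claim that it is enough to prove
\begin{equation}\label{goal}
 \bigcup_j\Lambda_j'\in\I\quad\mbox{almost surely.}
\end{equation}
Indeed, by Jensen's inequality, (\ref{dec}) remains true if we condition on
$\T$ and $\Lambda_{j+2},\Lambda_{j+4},\ldots$ instead of on
$Z_{N_{j+2}}^\infty$. In the vector
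$(\Lambda_k,\Lambda_{k+2},\ldots,\Lambda_{k+2r})$ replace the entries by
their primed versions one at a time, from left to right. The replacement of
$\Lambda_j$ changes the distribution by at most $2^{-j}$. As $r$ is arbitrary,
\[
 \bigl\|\Law(\Lambda_k,\Lambda_{k+2},\ldots)
 -\Law(\Lambda_k',\Lambda_{k+2}',\ldots)\bigr\|\le2^{1-k}.
\]
So (\ref{goal}) gives
$\PROB\{\bigcup_{r\ge0}\Lambda_{k+2r}\in\I\}\ge1-2^{1-k}$. This event depends
only on the parity of $k$, because the $\Lambda_j$ are finite. It thus has
probability one for both parities, and $\bigcup_j\Lambda_j\in\I$ almost surely.

\medskip\noindent{\em Step 3: a deterministic imitation.}
Take an adding machine with $q_j\ge2^jN_{j+1}$, with $\alpha$ independent of
$\omega$. Let $V_1,V_2,\ldots$ be further independent variables, uniform on
$[0,1]$. Choose functions $\Phi_j(\omega,v,a)\in\{0,1\}$, jointly measurable
for $\T$ in $\omega$ and the Borel sets in $v$, such that the vectors
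\[
 \bigl(\Phi_j(\omega,V_j,a)\bigr)_{0\le a<q_j}
 \quad\mbox{and}\quad
 \bigl(I_{\{Z_a\ge N_j\}}\bigr)_{0\le a<q_j}
\]
have the same conditional distribution given $\T$. Define the marks
\[
 \xi_n^j=\Phi_j\bigl(T^{\,n-a_j(n)}\omega,\,V_j,\,a_j(n)\bigr).
\]
The zeros of $a_j(\cdot)$ cut $\Z$ into blocks of length $q_j$, and all these
blocks use the same $V_j$. By the invariance of $\T$, given $\alpha$ and $\T$
the marks $\xi_n^j$ in any one block are jointly distributed as the variables
$I_{\{Z_n\ge N_j\}}$ in that block. In particular
$\PROB\{\xi_n^j=1\}\le2^{-j}$. Define $\{Y_n\}$ by (\ref{toep}).

For fixed values of the $V_j$ and $\theta_j$ we have
$Y_n=\psi(T^n\omega,\alpha+n)$, where $\psi$ is measurable with respect to
$\T$ and $\alpha$. A product of two systems of zero entropy has zero entropy,
so $\{Y_n\}$ is then stationary and deterministic. By Fubini's theorem, the
set of mistakes of $g$ lies in $\I$ almost surely under the joint
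distribution of all our variables. Every point of
\[
 \Lambda_j''=\{n:N_j\le n<N_{j+1},\ \xi_n^j=1\}
\]
is fresh. By Lemma \ref{fresh}, given $\G$, the indicators of mistakes at
fresh times are independent fair bits. Lemma \ref{coin} yields
$\bigcup_j\Lambda_j''\in\I$ almost surely.

Finally, $[0,N_{j+1})$ lies in a single block of length $q_j$ with probability
at least $1-2^{-j}$. For almost every $\alpha$ this holds for all
$j\ge k(\alpha)$, say. Given such an $\alpha$ and $\T$, the sets
$\Lambda_j''$, $j\ge k(\alpha)$, are independent, because the $V_j$ are, and
their distributions are $\Law(\Lambda_j|\T)$. Hence, given $\alpha$, this
sequence is distributed as $(\Lambda_j')_{j\ge k(\alpha)}$. This proves
(\ref{goal}). \qed

\medskip\noindent{\bf Remarks.}
1. The sets of density zero form an admissible ideal. Indeed,
$\{n:Z_n\ge n\}$ is contained in $\{n:Z_n\ge N\}$ up to a finite set, and
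by the ergodic theorem the latter set has a density, of expectation
$\PROB\{Z_0\ge N\}$. This recovers Bailey's positive result.

\medskip\noindent
2. If $1\le b_n=o(n)$, the ideal of sets with $|A\cap[1,n]|=O(b_n)$ is not
admissible: take the $Z_n$ independent, with
$n\PROB\{Z_0\ge n\}/b_n\to\infty$. So the theorem also contains the familiar
absence of universal rates, whose coding version is due to Shields
\cite{Shi93}.

\section{Weighted averages}
\label{avg}

An {\em averaging scheme} is a sequence $w=\{w_n\}$ of finitely supported
probability distributions on the positive integers such that $w_n(i)\to0$
for each $i$. (For bounded errors finite support is no restriction, since a
vanishing amount of mass may be cut off.) It defines the ideal
$\I_w=\{A:w_n(A)\to0\}$. For a bounded sequence, $x_i\to_{\I_w}0$ means that
$\sum_iw_n(i)|x_i|\to0$.

For $\delta>0$ and a set $J$ of positive integers, let
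\[
 \tau_J(\delta)=\sup_E\frac{\bigl|\{x\in\Z:
 w_n((E-x)\cap J)\ge\delta\mbox{ for some }n\}\bigr|}{|E|},
\]
the supremum being over nonempty finite sets $E\subset\Z$. We omit $J$ when
it consists of all positive integers. In harmonic analysis $\tau(\delta)$ is
known as the Tauberian constant of the maximal operator
$\varphi\mapsto\sup_n\sum_iw_n(i)\varphi(\cdot+i)$; see \cite{HaSt09}.
Directly from the definition, $\tau_J$ increases with $J$, and
\begin{equation}\label{elem}
 \tau_J(\delta)\le|J|,\qquad
 \tau_{J\cup J'}(2\delta)\le\tau_J(\delta)+\tau_{J'}(\delta).
\end{equation}

\begin{theorem}\label{weights}
There is a strategy $g$ such that
\[
 \lim_{n\to\infty}\sum_iw_n(i)\,r_i(g)=0\quad\mbox{almost surely}
\]
for all stationary and ergodic binary processes if and only if
$\tau(\delta)<\infty$ for every $\delta>0$. If $\tau(\delta)=\infty$, then
for every forecast $f$ there is a deterministic stationary and ergodic
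process with
\[
 \limsup_{n\to\infty}\sum_iw_n(i)|f_i-Y_i|\ge\frac\delta2
 \quad\mbox{almost surely.}
\]
\end{theorem}

\proof
Let $\tau$ be finite and $\{Z_n\}$ stationary. For every $N$,
\[
 \limsup_nw_n(\{i:Z_i\ge i\})\le\sup_nw_n(\{i:Z_i\ge N\}).
\]
By Lemma \ref{transfer} in the Appendix, the right-hand side exceeds
$\delta$ with probability at most $\tau(\delta)\PROB\{Z_0\ge N\}$, which
tends to zero as $N\to\infty$. So $\I_w$ is admissible, and Theorem
\ref{char} applies.

Now let $\tau(\delta)=\infty$. The set $E-x$ meets $[1,N)$ for at most $N|E|$
values of $x$, so $\tau(\delta)\le N+\sup_M\tau_{[N,M]}(\delta)$. Therefore
\begin{equation}\label{star}
 \mbox{there are intervals $[N,M]$ with both $N$ and
 $\tau_{[N,M]}(\delta)$ arbitrarily large.}
\end{equation}
Put $q_0=1$. Given $q_{j-1}$, let $\epsilon_j=4^{-j}/q_{j-1}$, choose
$J_j=[N_j,M_j]$ with
\[
 N_j>q_{j-1}\quad\mbox{and}\quad\tau_{J_j}(\delta)>\epsilon_j^{-2},
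\]
and let $q_j=M_j/\epsilon_j$, a multiple of $q_{j-1}$. Lemma \ref{transfer}
provides a stationary random set $S_j\subset\Z$ with
$\PROB\{0\in S_j\}\le\epsilon_j$ such that, with probability at least
$1-\epsilon_j$, we have $w_n(S_j\cap J_j)\ge\delta$ for some $n$. Let $R_j$
contain each integer independently with probability $\epsilon_j$; this set
is needed only in the next section. Take all these sets independent of each
other and of $\alpha$. Define $\{Y_n\}$ by (\ref{toep}) with the marks
\[
 \xi_n^j=I_{\{a_j(n)\in S_j\cup R_j\}},
\]
for which $\PROB\{\xi_n^j=1\}\le2\epsilon_j$. Given the parameter
$\Theta=(S_j,R_j,\theta_j)_{j\ge1}$, the process is a factor of the adding
machine. Hence it is stationary, ergodic, and deterministic.

Let $\Lambda_j=\{i\in J_j:\xi_i^j=1\}$. Its points are fresh, since
$M_j\le q_j$. With probability $1-\epsilon_j$ we have $\alpha_j+M_j<q_j$, and
then $\Lambda_j\supset(S_j-\alpha_j)\cap J_j$. The set $S_j-\alpha_j$ is
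distributed as $S_j$. By the Borel--Cantelli lemma, almost surely for all
large $j$ there is a least index $n_j$ with $w_{n_j}(\Lambda_j)\ge\delta$.
These indices are $\G$-measurable, and they tend to infinity because
$N_j$ does. Put
\[
 W_j=\sum_{i\in J_j}w_{n_j}(i)|f_i-Y_i|\in[0,1].
\]
By Lemma \ref{fresh}, $\EXP[W_j|\G,Y_1^{N_j-1}]\ge\delta/2$. So for each
$\gamma>0$ the event $W_j>\delta/2-\gamma$ has conditional probability at
least $\min(\gamma,1)$. Given $\G$, this event is determined by $Y_1^{M_j}$,
and $M_j<N_{j+1}$. L\'evy's conditional Borel--Cantelli lemma gives
\begin{equation}\label{lower}
 \limsup_{j\to\infty}W_j\ge\delta/2\quad\mbox{almost surely.}
\end{equation}
By Fubini's theorem, almost every value of $\Theta$ defines a process with
the required property. \qed

\medskip\noindent{\bf Remark.}
Bellow and Jones \cite{BeJo96} proved that if weighted ergodic averages
converge almost surely for all bounded functions, then their maximal operator
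is continuous in measure at zero on the unit ball of $L^\infty$. By Lemma
\ref{transfer}, such continuity in all systems forces $\tau$ to be finite.
Thus every weighted pointwise ergodic theorem for bounded functions yields a
theorem on universal prediction. Conversely, the sweeping out examples of
ergodic theory (see \cite{RoWi95}) have $\tau(\delta)=\infty$ for some
$\delta$, and each yields an impossibility theorem.

\section{Conditioning on the observed past}
\label{cover}

The Bayes predictor has two advantages over us: it knows the distribution,
and it sees the infinite past. Cover's forward problem isolates the first.
Let $\tilde p_n=\PROB\{Y_n=1|Y_1^{n-1}\}$. We say that a forecast $f$
{\em solves Cover's problem for $w$} if
\[
 \lim_{n\to\infty}\sum_iw_n(i)|f_i-\tilde p_i|=0\quad\mbox{almost surely}
\]
for all stationary and ergodic binary processes. Call $w$ {\em standard} if
one of the following holds:
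\begin{itemize}
\item[(W1)] $w_n([N_n,2^{N_n}])\to1$ for some integers $N_n$;
\item[(W2)] $w_n(i)=c_i/(c_1+\cdots+c_n)$ for $i\le n$, where $c_i\ge0$ and
$\sum_ic_i=\infty$.
\end{itemize}
Moving windows and the Ces\`aro, Abel, Euler, and Borel methods satisfy (W1).
The averages along any increasing sequence of times are of type (W2), up to
reindexing.

\begin{theorem}\label{local}
For a standard scheme $w$, Cover's problem has a solution if and only if
\begin{equation}\label{loc}
 \sup_N\tau_{[N,2^N]}(\delta)<\infty\quad\mbox{for every }\delta>0,
\end{equation}
and one forecast serves for all standard schemes satisfying (\ref{loc}).
The condition is necessary for every scheme, standard or not. More precisely,
if $\sup_N\tau_{[N,2^{\sqrt N}]}(\delta)=\infty$, then for every forecast $f$
there is a deterministic stationary and ergodic process with
\[
 \limsup_{n\to\infty}\sum_iw_n(i)|f_i-\tilde p_i|\ge\frac\delta2
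 \quad\mbox{almost surely.}
\]
\end{theorem}

The forecast is made of the empirical Markov estimates used in
\cite{GyLuMo99}. For $s\ge k$ let
\[
 \widehat P^k(y_1^s)=
 \frac{|\{k<i\le s:y_{i-k}^{i-1}=y_{s-k+1}^s,\ y_i=1\}|}
      {|\{k<i\le s:y_{i-k}^{i-1}=y_{s-k+1}^s\}|},
\]
with $0/0=1/2$. Let $t_1=2$, $t_{j+1}=2^{t_j}$, and $B_j=(t_j,t_{j+1}]$. For
$j\ge3$, writing $m=t_j$ and $k=t_{j-2}$, put
\[
 \phi_n^j=\frac1{m-k+1}\sum_{s=k}^m\widehat P^k(Y_{n-s}^{n-1}).
\]
The forecast is $f_n=\phi_n^j$ for $n\in B_j$, and $f_n=1/2$ for $n\le t_3$.
Averaging over suffixes is the usual way to turn a cumulative regret bound
into a bound at a single time; see, for example, Han, Jana, and Wu
\cite{HaJaWu23}. Together with the orthogonality of martingale increments it
gives the following estimate.

\begin{lemma}\label{est}
Let $\Delta_n^j=\max_{t_j\le s\le t_{j+1}}
|\phi_n^j-\PROB\{Y_n=1|Y_{n-s}^{n-1}\}|$. For every stationary binary
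process, $\sum_{j\ge3}\EXP(\Delta_0^j)^2<\infty$.
\end{lemma}

\proof
If $z_1,\ldots,z_r$ are bits with running means $\mu_t$, and $\mu_0=1/2$, then
\[
 \sum_{t=1}^r(z_t-\mu_{t-1})^2-\min_c\sum_{t=1}^r(z_t-c)^2
 =\sum_{t=1}^r\frac{(z_t-\mu_{t-1})^2}t\le1+\ln r .
\]
Apply this to the bits of $Y_1^{m+1}$ that follow each of the $2^k$ strings
of length $k$, and take expectations. With
$\pi_s=\PROB\{Y_0=1|Y_{-s}^{-1}\}$, stationarity and convexity give
\[
 \EXP(Y_0-\phi_0^j)^2
 \le\frac1{m-k+1}\sum_{s=k}^m\EXP\bigl(Y_{s+1}-\widehat P^k(Y_1^s)\bigr)^2
 \le\EXP(Y_0-\pi_k)^2+\rho_j,
\]
where $\rho_j=2^k(1+\ln m)/(m-k+1)$. As $2^k=\log_2m$, the $\rho_j$ are
summable. Subtracting $\EXP(Y_0-\pi_m)^2$, we get
$\EXP(\phi_0^j-\pi_m)^2\le\EXP\pi_m^2-\EXP\pi_k^2+\rho_j$. By Doob's
inequality,
\[
 \EXP(\Delta_0^j)^2\le
 2\bigl(\EXP\pi_{t_j}^2-\EXP\pi_{t_{j-2}}^2+\rho_j\bigr)
 +8\bigl(\EXP\pi_{t_{j+1}}^2-\EXP\pi_{t_j}^2\bigr),
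\]
and the differences telescope. \qed

\medskip\noindent{\bf Proof of Theorem \ref{local}.}
Let $w$ be standard and assume (\ref{loc}). Fix $\epsilon>0$ and let
$D=\{i:|f_i-\tilde p_i|>\epsilon\}$. We have to show that $w_n(D)\to0$. The
set $D\cap B_j$ is contained in the stationary random set
$\{i\in\Z:\Delta_i^j>\epsilon\}$, and the numbers
$\beta_j=\PROB\{\Delta_0^j>\epsilon\}$ are summable by Lemma \ref{est}.
Lemma \ref{transfer}, condition (\ref{loc}), and the Borel--Cantelli lemma give
\begin{equation}\label{block}
 \lim_{j\to\infty}\sup_nw_n(D\cap B_j)=0\quad\mbox{almost surely.}
\end{equation}
Under (W1) this is enough, since $N_n\to\infty$ and $[N_n,2^{N_n}]$ meets at
most two of the $B_j$. Under (W2), let
$u_j=\sum_{i\in D\cap B_j}c_i/\sum_{i\in B_j}c_i$, with $u_j=0$ if the
denominator vanishes. Then $\EXP u_j\le\beta_j$, so $u_j\to0$ almost surely.
For $n\in B_l$,
\[
 w_n(D)\le w_n([1,t_3])+\sum_{3\le j<l}w_n(B_j)\,u_j+w_n(D\cap B_l).
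\]
The first two terms tend to zero because $w_n(i)\to0$ and $u_j\to0$, and the
last does by (\ref{block}).

We turn to necessity. For $N\ge256$ we have
$[N,2^N]\subset[N,2^{\sqrt N}]\cup[N^2,2^N]$. By (\ref{elem}) it therefore
suffices to prove the last assertion of the theorem. Under its hypothesis,
again by (\ref{elem}), statement (\ref{star}) holds with $M\le2^{\sqrt N}$.
Carry out the construction in the proof of Theorem \ref{weights} with such
intervals, taking $N_j$ so large that also
\begin{equation}\label{large}
 \epsilon_j^{-1}\,2^{\sqrt{N_j}}\,(1-\epsilon_j/2)^{(N_j-1)/3}\le4^{-j}.
\end{equation}
For the process with parameter $\Theta$ we have
$\tilde p_i=\PROB\{Y_i=1|\Theta,Y_1^{i-1}\}$. In view of (\ref{lower}) and
Fubini's theorem, it remains to show that
\begin{equation}\label{oracle}
 \lim_{j\to\infty}\max_{i\in J_j}|Y_i-\tilde p_i|=0\quad\mbox{almost surely.}
\end{equation}

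Define functions $y^j$ on $\Z/q_j\Z$, depending only on $\Theta$, as follows.
Let $y^0=0$. For $0\le a<q_j$ let $y^j(a)=\theta_j(a)$ if
$a\in S_j\cup R_j$, and $y^j(a)=y^{j-1}(a)$ otherwise. Then
$Y_i=y^j(\alpha_j+i)$ for all $1\le i\le M_j$, unless one of these times
carries a mark of level greater than $j$. That has probability at most
$M_j\sum_{l>j}2\epsilon_l\le4^{-j}$.

Next we show that the first $N_j-1$ bits identify $\alpha_j$. Fix $\alpha_j$
and $d\not\equiv0$ modulo $q_j$. Among the distinct residues $\alpha_j+i$,
$1\le i<N_j$, choose a set $K$ of at least $(N_j-1)/3$ elements which is
disjoint from $K+d$. This is possible because each residue excludes at most
two others. Condition on all of $\Theta$ except the restrictions of $R_j$ and
$\theta_j$ to $K$. The values $y^j(a+d)$, $a\in K$, are then fixed. For each
$a\in K$ independently, with probability $\epsilon_j/2$, we have $a\in R_j$
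and $\theta_j(a)\ne y^j(a+d)$. Summing over $d$ and using (\ref{large}),
\[
 \PROB\bigl\{\exists\,d\not\equiv0:\
 y^j(\alpha_j+i)=y^j(\alpha_j+d+i)\mbox{ for }1\le i<N_j\bigr\}\le4^{-j}.
\]
Hence some function of $\Theta$ and $Y_1^{N_j-1}$ guesses the whole string
$Y_{N_j}^{M_j}$ with error probability at most $2\cdot4^{-j}$. Let $e_j$ be
its conditional error probability given $\Theta$ and $Y_1^{N_j-1}$. Almost
surely, $e_j\to0$ and the guess is correct for all large $j$. When it is
correct, the conditional probability of the string that occurred is
\[
 \prod_{i\in J_j}\bigl(1-|Y_i-\tilde p_i|\bigr)=1-e_j ,
\]
so $|Y_i-\tilde p_i|\le e_j$ throughout $J_j$. This proves (\ref{oracle}).
\qed

\medskip\noindent{\bf Remarks.}
1. By Lemma \ref{est} and martingale convergence, the forecast above is an
Ornstein forecast. It therefore also attains everything that is attainable
in Theorems \ref{char} and \ref{weights}. No claim is made about its speed.

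\medskip\noindent
2. For schemes that are not standard we have proved only that (\ref{loc}) is
necessary. For the target $\tilde p_n$ and arbitrary ideals we have a
criterion only in the presence of side information (Section \ref{side}).

\section{Windows and subsequences}
\label{ex}

In this section a scheme is called {\em good} if the positive conclusions of
both Theorem \ref{weights} and Theorem \ref{local} hold for it, and
{\em bad} if neither does. The first corollary shows that, among windows,
the Ces\`aro mean can be shortened only by a constant factor. Its counterpart
for ergodic averages is the cone condition of Bellow, Jones, and Rosenblatt
\cite{BeJoRo90}.

\begin{corollary}
Let $1\le\ell_n\le n$ be nondecreasing integers, and let $w_n$ be uniform on
$(n-\ell_n,n]$. If $\liminf\ell_n/n>0$, the scheme is good. Otherwise it is
bad, and for every forecast there is a deterministic stationary and ergodic
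process with
\[
 \limsup_{n\to\infty}\frac1{\ell_n}\sum_{i=n-\ell_n+1}^n|f_i-\tilde p_i|
 \ge\frac12\quad\mbox{almost surely.}
\]
\end{corollary}

\proof
If $\ell_n\ge cn$ with $c>0$, the weights are at most $1/c$ times the
Ces\`aro weights, and $\tau$ is finite by the Hardy--Littlewood inequality.
Otherwise take a large $m$ with $\ell_m\le m/4$, and let $E=(-\ell_m,0]$. For
$m/2\le n\le m$ the $n$-th window lies in $(E+n)\cap[m/4,m]$. So
$\tau_{[m/4,m]}(1)\ge m/(2\ell_m)$, which is unbounded. \qed

The case $\ell_n=1$ is the theorem of Bailey and Ryabko. The constant $1/2$
cannot be improved, as the forecast $f_i=1/2$ shows.

\begin{corollary}\label{sub}
Let $w_n$ be uniform on the first $n$ terms of an increasing sequence of
positive integers. The scheme is good for the primes and for the values of a
polynomial with integer coefficients. It is bad for the powers of two.
\end{corollary}

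\proof
For polynomials and for the primes the maximal operator is bounded on
$\ell^s(\Z)$ for every $s>1$, by theorems of Bourgain \cite{Bou89} and Wierdl
\cite{Wie88}. Hence $\tau(\delta)=O(\delta^{-2})$.

For the sequence $2,4,8,\ldots$ fix $R\ge5$, and for $R<r\le2R$ consider the
block of binary digits in positions $2^r<k\le2^{r+1}$. Let $E$ consist of the
integers with exactly $2^{r-1}+1$ ones in the $r$-th block, for each $r$, and
no other ones. Define $G_r$ in the same way, except that the $r$-th block has
exactly $2^{r-1}$ ones. The sets $G_r$ are disjoint, and $|G_r|\ge|E|$. If
$x\in G_r$, then $x+2^k\in E$ for $2^{r-1}$ positions $k$ of the $r$-th
block, and these times $2^k$ have mass $1/4$ under $w_{2^{r+1}}$. They all lie
in $J=[N,2^{\sqrt N}]$, where $N=2^{2^R}$. So $\tau_J(1/4)\ge R$. \qed

\medskip\noindent{\bf Remarks.}
1. Along a good subsequence, the strong law for bounded martingale differences
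turns the conclusion into one about actual mistakes: the frequencies of
mistakes of $g$ and of $g^*$ along the subsequence differ by $o(1)$ almost
surely.

\medskip\noindent
2. The criteria of Theorems \ref{weights} and \ref{local} are different. Every
lacunary sequence is strong sweeping out \cite{Akc96}, so that
$\tau(\delta)=\infty$ for $\delta<1$ by Lemma \ref{transfer}. But the lacunary
sequence $t_1,t_2,\ldots$ has at most two terms in $[N,2^N]$, so
$\tau_{[N,2^N]}(\delta)\le2$.

\section{Real-valued processes}
\label{real}

Now let $Y_n$ and $f_n$ be real valued, and put
$p_n=\EXP[Y_n|Y_{-\infty}^{n-1}]$. The number of moments needed for
prediction is again governed by a maximal inequality. For $s\ge1$, the scheme
$w$ has {\em weak type $(s,s)$} if there is a constant $C$ such that, for all
finitely supported $\varphi:\Z\to[0,\infty)$,
\[
 \Bigl|\Bigl\{x:\sum_iw_n(i)\varphi(x+i)\ge1\mbox{ for some }n\Bigr\}\Bigr|
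 \le C\sum_x\varphi(x)^s .
\]

\begin{theorem}\label{moments}
Let $1\le s<\infty$. There is a forecast such that
\[
 \lim_{n\to\infty}\sum_iw_n(i)(f_i-p_i)^2=0\quad\mbox{almost surely}
\]
for all stationary and ergodic processes with $\EXP|Y_0|^{2s}<\infty$ if and
only if $w$ has weak type $(s,s)$.
\end{theorem}

\proof
Morvai and Weiss \cite[proof of Theorem 1]{MoWe11} give functions $F_m$ with
the following property. For every $1<r<\infty$ and every stationary and
ergodic process with $\EXP|Y_0|^r<\infty$, we have $F_m(Y_{-m}^{-1})\to p_0$
almost surely and $\EXP\sup_m|F_m(Y_{-m}^{-1})|^r<\infty$. Let
$f_i=F_{i-1}(Y_1^{i-1})$ and
\[
 \Psi_i^N=\sup_{m\ge N}\bigl(F_m(Y_{i-m}^{i-1})-p_i\bigr)^2 .
\]
By dominated convergence, $\EXP(\Psi_0^N)^s\to0$. Moreover
$\limsup_n\sum_iw_n(i)(f_i-p_i)^2$ is at most $\sup_n\sum_iw_n(i)\Psi_i^N$.
If $w$ has weak type $(s,s)$, then by Lemma \ref{transfer} this supremum
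exceeds $\delta$ with probability at most $C\delta^{-s}\EXP(\Psi_0^N)^s$.
Sufficiency follows.

Suppose that the inequality fails, and let $\epsilon_j=16^{-sj}$. By Lemma
\ref{transfer} there are independent stationary sequences $\Psi_i^j\ge0$, with
$\EXP(\Psi_0^j)^s\le\epsilon_j$, and integers $M_j$ such that, with probability
at least $1-2\epsilon_j$, some $w_n$ supported in $[1,M_j]$ has
$\sum_iw_n(i)\Psi_i^j\ge1$. Take an independent adding machine with
$q_j\ge M_j/\epsilon_j$ and independent fair signs $\theta_j(a)$, and put
\[
 Y_n=\sum_{j\ge1}2^j\bigl(\Psi^j_{a_j(n)}\bigr)^{1/2}\,\theta_j(a_j(n)).
\]
The $j$-th term has $L^{2s}$ norm at most $2^{-j}$. So, for almost all values
of the $\Psi^j$ and $\theta_j$, this is a stationary and ergodic process with
$\EXP|Y_0|^{2s}<\infty$. Each binary process $I_{\{Y_n\le c\}}$ has zero
entropy, and hence $p_n=Y_n$.

Fix $j$ and condition on everything except $\theta_j$. For $1\le i\le M_j$ we
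have $Y_i=b_i+c_i\sigma_i$, with constants $b_i$ and $c_i\ge0$ and independent
fair signs $\sigma_i$. With probability at least $1-3\epsilon_j$ the constants
satisfy $\sum_iw_n(i)c_i^2\ge4^j$ for some $w_n$ supported in $[1,M_j]$. Since
$f_i$ depends only on $\sigma_1,\ldots,\sigma_{i-1}$, we have
$|f_i-Y_i|\ge c_i$ with probability at least $1/2$. The times at which this
happens carry a fraction of $\sum_iw_n(i)c_i^2$ whose mean is at least $1/2$.
This fraction is therefore at least $1/4$ with probability at least $1/3$. Thus
\[
 \PROB\Bigl\{\sup_n\sum_iw_n(i)(f_i-Y_i)^2\ge4^{j-1}\Bigr\}
 \ge\frac{1-3\epsilon_j}3 .
\]
Let $j\to\infty$ and apply Fubini's theorem. For one of our processes the
weighted error is unbounded with positive probability. \qed

The squares and the primes have weak type $(s,s)$ for all $s>1$
\cite{Bou89,Wie88}. They do not have weak type $(1,1)$, by theorems of
Buczolich and Mauldin \cite{BuMa10} and LaVictoire \cite{LaV11}. We obtain:

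\begin{corollary}
Along the squares and along the primes, universal mean square forecasting is
possible for the class $\EXP|Y_0|^{2+\epsilon}<\infty$, for each $\epsilon>0$.
It is impossible for the class $\EXP Y_0^2<\infty$.
\end{corollary}

For ordinary Ces\`aro means a second moment is enough \cite{MoWe11}.

\section{Prediction with side information}
\label{side}

Finally, let $\{(X_n,Y_n)\}$ be stationary and ergodic with values in
${\mathbb R}^d\times\{0,1\}$, and let forecasts and strategies depend on
$(X_1^n,Y_1^{n-1},U)$. Put
\[
 p_n=\PROB\{Y_n=1|X_{-\infty}^n,Y_{-\infty}^{n-1}\},\qquad
 \tilde p_n=\PROB\{Y_n=1|X_1^n,Y_1^{n-1}\}.
\]
Here the two targets lead to the same answer for every ideal. The obstruction
is already present when the label is a function of the current feature, so
that the only difficulty is to learn this function.

\begin{theorem}
For any ideal $\I$ the following are equivalent.
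\begin{itemize}
\item[(a)] $\I$ is admissible.
\item[(b)] Some forecast has $f_n-p_n\to_\I0$ almost surely for all stationary
and ergodic processes $\{(X_n,Y_n)\}$.
\item[(c)] The same holds with $\tilde p_n$ in place of $p_n$.
\item[(d)] Some strategy has its set of mistakes in $\I$ almost surely whenever
$\{X_n\}$ is stationary, ergodic, and countably valued, and $Y_n=\theta(X_n)$
for a fixed function $\theta$.
\end{itemize}
\end{theorem}

\proof
There are functions $F_m$ with $F_m(X_{-m}^0,Y_{-m}^{-1})\to p_0$ almost surely
for all stationary and ergodic processes; see Morvai, Yakowitz, and Gy\"orfi
\cite{MoYaGy96} and Algoet \cite{Alg99}. Also
$\PROB\{Y_0=1|X_{-m}^0,Y_{-m}^{-1}\}\to p_0$ almost surely. So (a) implies (b)
and (c), exactly as in Theorem \ref{char}. Each of them implies (d), where
$p_n=\tilde p_n=Y_n$.

Assume (d). By ergodic decomposition it holds without the assumption of
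ergodicity. We use random labels, as in the lower bounds of
\cite[Chapter 7]{DeGyLu96}. Let $\{Z_n\}$ be stationary. Given $\{Z_n\}$, let
the $X_n$ be independent and uniform on $\{1,\ldots,Z_n^3\}$, viewed as a
subset of a coordinate axis. Let $\Lambda$ be the set of $n$ with
$X_n\notin\{X_1,\ldots,X_{n-1}\}$. Then
$\PROB\{Z_n\ge n,\ n\notin\Lambda\}\le n^{-2}$, so almost surely $\Lambda$
contains all but finitely many $n$ with $Z_n\ge n$. Let the values of $\theta$
be independent fair bits. Given $\{X_n\}$ and $U$, the indicators of mistakes
at the times in $\Lambda$ are independent fair bits. By Fubini's theorem and
Lemma \ref{coin}, $\Lambda\in\I$ almost surely, which proves (a). \qed

\section{Appendix}

Two classical tools were used above. We include their proofs in the form
needed. The first is one half of the Pinsker--Rokhlin--Sinai description of
the zero entropy factor of a process.

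\begin{lemma}\label{pinsker}
Let $\{Z_n\}$ be stationary and countably valued, with entropy
$H(Z_0)<\infty$. Let $\zeta_0$ take finitely many values and be measurable with
respect to $\T=\bigcap_n\sigma(Z_n^\infty)$. Then the process
$\zeta_n=\zeta_0\circ T^n$ has entropy rate zero.
\end{lemma}

\proof
Write $h$ for entropy rate. Every $\zeta_n$ is $\T$-measurable, so
\[
 h(Z,\zeta)=H(Z_0,\zeta_0|Z_1^\infty,\zeta_1^\infty)=H(Z_0|Z_1^\infty)=h(Z).
\]
For the same reason,
\[
 nh(Z)=H(Z_1^n|Z_{n+1}^\infty)\le H(Z_1^n|\zeta_1^n)
 =H(Z_1^n,\zeta_1^n)-H(\zeta_1^n).
\]
Dividing by $n$ and passing to the limit gives $h(Z)\le h(Z)-h(\zeta)$. \qed

The second combines Calder\'on's transference principle \cite{Cal68} with the
method of random translates used by Stein \cite{Ste61}.

\begin{lemma}\label{transfer}
Let $w$ be an averaging scheme and $0<\epsilon<1$.
\begin{itemize}
\item[(i)] If $\tau_J(\delta)<\infty$, every stationary random set
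$S\subset\Z$ satisfies
\[
 \PROB\{w_n(S\cap J)\ge\delta\mbox{ for some }n\}
 \le\tau_J(\delta)\,\PROB\{0\in S\}.
\]
If $\tau_J(\delta)>\epsilon^{-2}$, there is a stationary $S$ with
$\PROB\{0\in S\}\le\epsilon$ for which the left-hand side is at least
$1-\epsilon$.
\item[(ii)] If $w$ has weak type $(s,s)$ with constant $C$, every stationary
sequence $\Psi_i\ge0$ satisfies
\[
 \PROB\Bigl\{\sum_iw_n(i)\Psi_i\ge1\mbox{ for some }n\Bigr\}
 \le C\,\EXP\Psi_0^s .
\]
If $w$ does not have weak type $(s,s)$, there is such a sequence with
$\EXP\Psi_0^s\le\epsilon$ for which the left-hand side is at least
$1-\epsilon$.
\end{itemize}
\end{lemma}

\proof
(i) Let $Q_M$ be the probability that $w_n(S\cap J)\ge\delta$ for some $w_n$
supported in $[1,M]$. Apply the definition of $\tau_J$ to $E=S\cap[1,L+M]$,
counting only $0\le x<L$, and take expectations. This gives
$LQ_M\le\tau_J(\delta)(L+M)\PROB\{0\in S\}$. Let $L\to\infty$, and then
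$M\to\infty$.

For the converse, choose $E$ such that the set $G$ in the numerator of
$\tau_J(\delta)$ has more than $\epsilon^{-2}|E|$ elements. Let $\Pi$ contain
each integer independently with probability $\epsilon/|E|$, and let $S=\Pi+E$.
Then $\PROB\{0\in S\}\le\epsilon$. If $-x\in\Pi$ for some $x\in G$, then
$S\supset E-x$ and the event occurs. This fails with probability at most
$e^{-1/\epsilon}\le\epsilon$.

(ii) The inequality follows in the same way, with $\varphi$ equal to $\Psi$ on
$[1,L+M]$ and zero elsewhere. For the converse, choose $\varphi$ violating the
weak type inequality with constant $\epsilon^{-2}$. Then $\max\varphi\ge1$, so
$\Pi$ may be given density $\epsilon/\sum_x\varphi(x)^s$. The sequence
$\Psi_i=\max_{u\in\Pi}\varphi(i-u)$ has the required properties. \qed

\end{document}
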